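\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[mathscr]{euscript}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thmInt}{Theorem}
\renewcommand{\thethmInt}{\Alph{thmInt}}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{reminder}[lemma]{Reminder}
\newtheorem{construction}[lemma]{Construction}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\ct}{\mathscr T}
\newcommand{\ca}{\mathscr A}
\newcommand{\cb}{\mathscr B}
\newcommand{\cc}{\mathscr C}
\newcommand{\cd}{\mathscr D}
\newcommand{\cg}{\mathscr G}
\newcommand{\ch}{\mathscr H}
\newcommand{\cn}{\mathscr N}
\newcommand{\cp}{\mathscr P}
\newcommand{\cs}{\mathscr S}
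\newcommand{\D}{\mathbf D}
\newcommand{\zz}{\mathbb Z}
\newcommand{\tsb}{\ct^{\mathrm{sb}}}
\newcommand{\tsbb}{\ct^{\mathrm{sb},b}}
\newcommand{\gen}[1]{\langle#1\rangle}
\newcommand{\ogen}[1]{\overline{\langle#1\rangle}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\hoco}{Hocolim}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Intrinsic subcategories without approximability]{Intrinsic subcategories of compactly generated triangulated categories, without approximability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A triangulated category with a single compact generator has nine natural subcategories, modelled on the bounded, perfect and pseudocoherent complexes. There are seventeen basic inclusions among the resulting ten categories. Canonaco, Neeman and Stellari proved that, for weakly approximable categories, triangulated equivalences respect these inclusions, two of them under extra conditions.

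We prove that thirteen of the inclusions are intrinsic with no hypothesis on the category. They are even respected by every equivalence of the underlying categories that commutes with the shift on objects. Each of the other four fails in general. For these we give sufficient conditions, with examples showing that none of the conditions can be omitted. The approximation axiom is needed for just one inclusion. The central cases extend to any $t$-structure generated by a set of compact generators.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A ring or a scheme has several derived categories, which differ in the boundedness and finiteness conditions imposed on complexes. Rickard \cite{Ric89,Ric91} discovered that, for the purpose of comparing two rings, the choice hardly matters. An equivalence between derived categories of one kind yields equivalences for the other kinds, with a coherence assumption in one case. His method is tilting theory, which depends on the presence of a ring.

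Neeman \cite{N-app} observed that the list of categories makes sense far more generally. Let $\ct$ be a triangulated category with coproducts and a compact generator $G$. Then $G$ generates a $t$-structure, whose equivalence class does not depend on $G$. This gives the subcategories $\ct^-$, $\ct^+$ and $\ct^b$ of objects that are bounded above, bounded below and bounded. One also has the compact objects $\ct^c$, the objects $\ct^-_c$ that can be approximated by compact ones, and the objects $\tsb$ that can be built from finitely many shifts of $G$ using coproducts, extensions and summands. Intersecting the last three with $\ct^b$ gives $\ct^{c,b}$, $\ct^b_c$ and $\tsbb$. The basic inclusions are as follows.
\begin{equation}\label{eq:incl}
\vcenter{\xymatrix@C+14pt@R-6pt{
&&&\ct&\\
&\ct^-\ar[urr]&&\ct^b\ar[u]\ar[ll]\ar[r]&\ct^+\ar[ul]\\
\tsb\ar[ur]&&\tsbb\ar[ll]\ar@{.>}[ur]^-{\beta}&&\\
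&\ct^-_c\ar[uu]&&\ct^b_c\ar[ll]\ar[uu]&\\
\ct^c\ar[uu]\ar[ur]&&\ct^{c,b}\ar[ll]\ar@{.>}[uu]^(.3){\delta}
\ar@{.>}[ur]^-{\gamma}\ar@/_4pc/@{.>}[uuur]_-{\alpha}&&
}}
\end{equation}

Canonaco, Neeman and Stellari asked which of these inclusions $\ca\subseteq\cb$ can be read off from the triangulated category $\cb$. They gave an answer in the main theorem of \cite{CNS24}, and extended it to $\tsb$ and $\tsbb$ in \cite{CNS26}. Suppose that $\ct$ and $\ct'$ are \emph{weakly approximable}. Then, for every arrow except $\gamma$ and $\delta$, each triangulated equivalence $\cb\to\cb'$ restricts to an equivalence $\ca\to\ca'$. They prove the same for $\gamma$ and $\delta$ under further conditions, which reappear in Theorem~\ref{thm:B} below.

Weak approximability consists of two axioms. The first amounts to
\[
\Hom(G,\Sigma^nG)=0\quad\text{for }n\gg0,
\]
and a category satisfying it is called \emph{pre-approximable}. The second is the approximation axiom, which asks that the top cohomology of any bounded above object can be covered using a fixed range of shifts of $G$. The first axiom already excludes many familiar categories, such as the derived category of a dg algebra whose cohomology is unbounded above, or the homotopy category of injective modules over $k[\varepsilon]/(\varepsilon^2)$. The proofs in \cite{CNS24} use both axioms. For instance, the descriptions of $\ct^c\subseteq\ct^-_c$ and $\ct^b_c\subseteq\ct^b$ rely on the vanishing of $\Hom(c,\ct^{\leq-n})$ for $c$ compact and $n\gg0$, and that of $\ct^{c,b}\subseteq\ct^b$ relies on left completeness. Neither axiom is needed to draw the diagram, so one may ask how much of the theorem depends on them.

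\subsection*{The results}

We answer this question for every arrow, and we weaken the assumption on the equivalence at the same time. A \emph{$\Sigma$-equivalence} between triangulated categories is an equivalence $\Phi$ of the underlying categories such that $\Phi(\Sigma X)\cong\Sigma\Phi(X)$ for each object $X$. These isomorphisms need not be natural, and $\Phi$ need not preserve triangles. Given $\ct$ and $\ct'$, we call an inclusion $\ca\subseteq\cb$ \emph{invariant} if every $\Sigma$-equivalence $\cb\to\cb'$ restricts to an equivalence $\ca\to\ca'$. Here $\ca'\subseteq\cb'$ is the corresponding inclusion for $\ct'$.

\begin{thmInt}\label{thm:A}
Let $\ct$ and $\ct'$ be any triangulated categories with coproducts and a single compact generator. Then the thirteen inclusions drawn as solid arrows in \eqref{eq:incl} are invariant.
\end{thmInt}

The next theorem shows, in particular, that none of the other four arrows can be added to this list.

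\begin{thmInt}\label{thm:B}
Let $\ct$ and $\ct'$ be as in Theorem~\ref{thm:A}.
\begin{enumerate}[\upshape(i)]
\item The inclusion $\alpha\colon\ct^{c,b}\subseteq\ct^b$ is invariant if $\ct$ and $\ct'$ are pre-approximable. It is not invariant in general.
\item The inclusion $\beta\colon\tsbb\subseteq\ct^b$ is invariant if $\ct$ and $\ct'$ are weakly approximable. It need not be invariant if they are pre-approximable.
\item The inclusion $\gamma\colon\ct^{c,b}\subseteq\ct^b_c$ is invariant if both categories satisfy {\upshape(a)}, or if both satisfy {\upshape(b)}:
\begin{enumerate}[\upshape(a)]
\item $\ct$ is pre-approximable, and $\ct$ is coherent (Definition~\ref{D:hyp});
\item $\ct^c\subseteq\ct^b$, and ${}^\perp(\ct^b_c)\cap\ct^-_c=\{0\}$.
\end{enumerate}
Neither half of {\upshape(a)} and neither half of {\upshape(b)} can be omitted.
\item The inclusion $\delta\colon\ct^{c,b}\subseteq\tsbb$ is invariant if the compact objects of $\ct$ and $\ct'$ are bounded. Without this it need not be invariant, even for coherent weakly approximable categories.
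\end{enumerate}
All the counterexamples are given by triangulated equivalences.
\end{thmInt}

Theorems~\ref{thm:A} and~\ref{thm:B} contain the results of \cite{CNS24,CNS26} quoted above. The arrow $\beta$ does not occur in \cite{CNS24}. Hence the whole main theorem of that paper, including its conditional part, holds without the approximation axiom. The conditions in Theorem~\ref{thm:B} are not claimed to be necessary for a given pair $\ct,\ct'$. We also leave open whether, for weakly approximable categories, it suffices in (iii) to assume (a) for $\ct$ and (b) for $\ct'$.

For the central arrows even the single generator is unnecessary. The following applies, for example, to the derived category of any small dg category.

\begin{thmInt}\label{thm:C}
Let $\ct$ and $\ct'$ be compactly generated triangulated categories, each with the $t$-structure generated by a chosen set of compact generators. Then the inclusions
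\[
\ct^b\subseteq\ct^-,\quad \ct^b\subseteq\ct^+,\quad \ct^-_c\subseteq\ct^-,\quad
\ct^c\subseteq\ct^-_c,\quad \ct^b_c\subseteq\ct^-_c,\quad \ct^b_c\subseteq\ct^b
\]
are invariant. So is $\ct^{c,b}\subseteq\ct^b$, provided that in both categories each compact object $c$ satisfies $\Hom(c,\ct^{\leq-n})=0$ for $n\gg0$.
\end{thmInt}

No enhancement is assumed in any of these theorems.

\subsection*{Structure of the paper}

Section~\ref{S1} recalls the facts we use and explains why exactness of the equivalence is irrelevant. Section~\ref{S2} treats the arrows that can be handled by looking at which coproducts exist.

The two difficult arrows come next. For $\ct^c\subseteq\ct^-_c$ the obstacle is that $\bigcap_n\ct^{\leq-n}$ may be nonzero. The $t$-structure sees nothing of this subcategory, and we reach it in Section~\ref{S3} by a tower of phantom maps. For $\ct^b_c\subseteq\ct^b$ we need compact objects to commute with bounded filtered colimits, with no enhancement and no bound on cohomological dimension. This is the role of Lemma~\ref{L:filtered}, the main step of Section~\ref{S4}. That section also deals with $\alpha$ and $\beta$, while Section~\ref{S5} deals with $\gamma$ and $\delta$. The counterexamples are in Section~\ref{S6}.

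\section{Notation and reminders}\label{S1}

In this section we fix the setting, list the results we borrow, and prove two lemmas that are used throughout.

\subsection{The $t$-structure and the subcategories}

From now on $\ct$ is a triangulated category with coproducts and $\cg$ is a set of compact generators. We write $(\ct',\cg')$ for a second such pair. When we speak of a single generator we mean $\cg=\{G\}$ and $\cg'=\{G'\}$. Subcategories are strictly full, and the \emph{fibre} of a morphism is the desuspension of its cone.

\begin{notation}
We write $\ca*\cb$ for the class of objects $X$ admitting a triangle $A\to X\to B\to\Sigma A$ with $A\in\ca$ and $B\in\cb$. For an interval $J\subseteq\zz$, let $\gen\cg^J$ be the closure of $\{0\}\cup\{\Sigma^{-i}G\mid G\in\cg,\ i\in J\}$ under extensions and summands. Let $\ogen\cg^J$ be its closure under extensions, summands and coproducts. Put
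\[
\ct^{\leq n}=\ogen\cg^{(-\infty,n]},\qquad
\ct^{\geq n+1}=\{\Sigma^{-i}G\mid G\in\cg,\ i\leq n\}^\perp,\qquad
\cp_m=\ct^c*\ct^{\leq-m},
\]
and
\[
\ct^-=\bigcup_n\ct^{\leq n},\qquad \ct^+=\bigcup_n\ct^{\geq n},\qquad
\ct^-_c=\bigcap_m\cp_m,\qquad \tsb=\bigcup_n\ogen\cg^{[-n,n]}.
\]
Finally $\ct^b$, $\ct^b_c$, $\ct^{c,b}$ and $\tsbb$ are the intersections of $\ct^+$ with $\ct^-$, $\ct^-_c$, $\ct^c$ and $\tsb$.
\end{notation}

\begin{reminder}\label{R}
The following results are known in this generality.
\begin{enumerate}[\upshape(i)]
\item The pair $(\ct^{\leq0},\ct^{\geq1})$ is a $t$-structure. Its truncations $(-)^{\leq n}$, $(-)^{\geq n}$ and its cohomology functors $\ch^n$ preserve coproducts. See \cite[Appendix]{AJS} and \cite[Section~2.3]{CNS24}.
\item We have $\ct^c=\bigcup_n\gen\cg^{[-n,n]}$ and $\ct^c\cap\ct^{\leq n}=\gen\cg^{(-\infty,n]}$. Any morphism from a compact object to an object of $\ct^{\leq n}$ factors through $\ct^c\cap\ct^{\leq n}$. See \cite[Lemma~1.8 and Proposition~1.9]{N-strong}.
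\item The heart is a Grothendieck category, and $\ch^n(c)$ is finitely presented in it for each $c\in\ct^c\cap\ct^{\leq n}$. See \cite[Theorem~8.31]{SS} or \cite[Theorem~3.0.1]{CNS24}.
\item For $Y\in\ct$ let $h_Y$ be the restriction of $\Hom(-,Y)$ to $\ct^c$. The category of morphisms $c\to Y$ with $c$ compact is filtered, and $h_Y=\colim_{c\to Y}h_c$. A homological functor $K$ from $\ct^c$ to a Grothendieck category extends to an exact, colimit preserving functor $\widehat K$ on $\mathrm{Mod}\text{-}\ct^c$. Thus
\[
Y\longmapsto\widehat K(h_Y)=\colim_{c\to Y}K(c)
\]
is homological and preserves coproducts. If $K$ is the restriction of a homological functor on $\ct$ preserving coproducts, this formula recovers that functor. See \cite[Section~2]{Kr00}.
\end{enumerate}
\end{reminder}

We will use two consequences without further comment. By (i) and (iii), the functors $\ch^n$ take homotopy colimits of sequences to colimits. And since $\cg$ generates $\ct$ we have $\bigcap_n\ct^{\geq n}=\{0\}$, so $X\in\ct^{\leq n}$ if and only if $\ch^i(X)=0$ for all $i>n$.

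\begin{defin}\label{D:hyp}
We say that $\ct$ is
\begin{enumerate}[\upshape(i)]
\item \emph{pre-approximable} if each compact $c$ satisfies $\Hom(c,\ct^{\leq-n})=0$ for $n\gg0$;
\item \emph{weakly approximable} if it is pre-approximable, has a single generator $G$, and satisfies $\ct^{\leq0}\subseteq\ogen G^{[-A,A]}*\ct^{\leq-1}$ for some $A$;
\item \emph{coherent} if $\ct^-_c\subseteq(\ct^-_c\cap\ct^{\leq N})*(\ct^b_c\cap\ct^{\geq0})$ for some $N$.
\end{enumerate}
\end{defin}

For a single generator, (i) is equivalent to the condition given in the introduction. Part (ii) agrees with Neeman's definition, which may be tested with any compact generator and the $t$-structure it generates \cite{N-app}. Part (iii) is the notion used in \cite{CNS24,N-det}. Note that (i) forces $\bigcap_n\ct^{\leq-n}=\{0\}$.

\subsection{Two basic lemmas}

An equivalence between additive categories is additive and preserves weak cokernels. For our purposes this is a sufficient substitute for exactness.

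\begin{lemma}\label{L:nonexact}
Let $\Phi\colon\cb\to\cb'$ be an equivalence between the underlying categories of two triangulated categories.
\begin{enumerate}[\upshape(i)]
\item If $K$ is a homological functor on $\cb'$, then $K\Phi$ is homological.
\item If $Y\in X*Z$, then $\Phi Y$ is a summand of an object of $\Phi X*\Phi Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X\xrightarrow{f}Y\xrightarrow{g}Z\to\Sigma X$ be a triangle, and complete $\Phi f$ to a triangle
\[
\Phi X\xrightarrow{\Phi f}\Phi Y\xrightarrow{p}W\xrightarrow{d}\Sigma\Phi X.
\]
Since $\Phi g$ is a weak cokernel of $\Phi f$, we have $p=u\circ\Phi g$ for some $u\colon\Phi Z\to W$. Hence $\ker K\Phi g\subseteq\ker Kp=\operatorname{im}K\Phi f$, which proves (i).

For (ii), form a triangle $\Phi X\xrightarrow{i}Y'\xrightarrow{q}\Phi Z\xrightarrow{du}\Sigma\Phi X$ and choose $v\colon Y'\to\Phi Y$ with $vi=\Phi f$ and $pv=uq$. As $du\circ\Phi g=0$, there is $w\colon\Phi Y\to Y'$ with $qw=\Phi g$. Then $p(1-vw)=0$, so $1-vw=\Phi f\circ z$ for some $z$. Therefore $1=v(w+iz)$.
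\end{proof}

A quasi-inverse of a $\Sigma$-equivalence is again one. So, to prove that $\ca\subseteq\cb$ is invariant under symmetric hypotheses, it is enough to prove that $\Phi(\ca)\subseteq\ca'$.

The thickness of $\ct^-_c$ is proved in \cite{N-app} in the pre-approximable case. We need it in general, and for each $\cp_m$ separately.

\begin{lemma}\label{L:P}
Each $\cp_m$ is closed under $\Sigma$, extensions and summands. In particular $\ct^-_c$ is a thick subcategory of $\ct$.
\end{lemma}

\begin{proof}
Closure under $\Sigma$ is clear. An object $X\in\ct^{\leq-m}*\ct^c$ is the cone of a map $c\to D$ with $c$ compact and $D\in\ct^{\leq-m}$. Factor this map through some $d\in\ct^c\cap\ct^{\leq-m}$. The octahedral axiom gives $X\in\cone(c\to d)*\cone(d\to D)\subseteq\cp_m$. Since $*$ is associative, $\cp_m$ is closed under extensions, and hence under cones.

For summands we use a familiar trick. If $X\oplus X'\in\cp_m$, then the cone $X\oplus\Sigma X$ of $0\oplus1$ lies in $\cp_m$. The map $\Sigma^j(X\oplus\Sigma X)\to X\oplus\Sigma^jX$ whose only nonzero component is the identity of $\Sigma^jX$ has cone $X\oplus\Sigma^{j+2}X$. By induction, $X\oplus\Sigma^jX\in\cp_m$ for all odd $j>0$. Now $X\in\ct^-$, so $\Sigma^jX\in\ct^{\leq-m}$ for large $j$. Thus $X=\cone(\Sigma^jX\to X\oplus\Sigma^jX)$ lies in $\cp_m$.
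\end{proof}

\section{The subcategories of $\ct$, $\ct^-$, $\ct^+$, $\tsb$ and $\ct^c$}\label{S2}

Here we prove ten of the thirteen cases of Theorem~\ref{thm:A}. The starting point is the observation, found in \cite[Section~4.2]{CNS24}, that only uniformly bounded families have coproducts in the bounded categories.

\subsection{Coproducts and compact objects}

If $\cb$ is $\ct^-$, $\ct^+$, $\ct^b$ or $\tsb$, let $\cb_n$ denote respectively
\[
\ct^{\leq n},\qquad\ct^{\geq-n},\qquad\ct^{\leq n}\cap\ct^{\geq-n},\qquad\ogen\cg^{[-n,n]}.
\]
Then $\cb=\bigcup_{n\geq0}\cb_n$, and each $\cb_n$ is closed in $\ct$ under coproducts, extensions and summands.

\begin{lemma}\label{L:coprod}
A set of objects has a coproduct in $\cb$ if and only if it lies in some $\cb_n$, and this coproduct is then the one formed in $\ct$. Any equivalence $\Phi\colon\cb\to\cb'$ maps each $\cb_n$ into some $\cb'_{n'}$.
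\end{lemma}

\begin{proof}
The first assertion holds because each member of a family is a summand of its coproduct. If the second failed, we could choose $X_j\in\cb_n$ with $\Phi X_j\notin\cb'_j$. The $X_j$ would have a coproduct and the $\Phi X_j$ would not.
\end{proof}

\begin{corollary}\label{C:amplitude}
Let $\cb$ be $\ct^-$ or $\ct^+$, and let $\Phi\colon\cb\to\cb'$ be a $\Sigma$-equivalence. There is an integer $a$ such that, for all $n$,
\[
\Phi(\cb\cap\ct^{\leq n})\subseteq{\ct'}^{\leq n+a}\qquad\text{and}\qquad
\Phi(\cb\cap\ct^{\geq n})\subseteq{\ct'}^{\geq n-a}.
\]
\end{corollary}

\begin{proof}
Lemma~\ref{L:coprod} and shifting give one of the two inclusions, both for $\Phi$ and for $\Phi^{-1}$. The $t$-structure restricts to $\cb$, so the other inclusion follows by taking orthogonals.
\end{proof}

The following device for recognizing compact objects will be used again in Section~\ref{S3}.

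\begin{construction}\label{Con:D}
For $X,Y\in\ct$ consider the natural map
\[
\theta_Y\colon\colim_{c\to Y}\Hom(X,c)\longrightarrow\Hom(X,Y),
\]
where $c$ runs over compact objects. Both sides are homological in $Y$, and the left side preserves coproducts, by Reminder~\ref{R}(iv). Let $\cd_X$ consist of those $Y$ for which every $\theta_{\Sigma^iY}$ is bijective. Then:
\begin{enumerate}[\upshape(i)]
\item $\cd_X$ is a thick subcategory containing $\ct^c$.
\item A coproduct of objects of $\cd_X$ lies in $\cd_X$ if it is preserved by all the functors $\Hom(X,\Sigma^i-)$.
\item If $X\in\cd_X$, then $1_X$ factors through a compact object, so $X$ is compact.
\end{enumerate}
\end{construction}

\begin{lemma}\label{L:compact}
Let $\cb$ be $\ct^-$ or $\tsb$. An object $X\in\cb$ lies in $\ct^c$ if and only if $\Hom(X,-)$ preserves the coproducts that exist in $\cb$.
\end{lemma}

\begin{proof}
Necessity follows from Lemma~\ref{L:coprod}. Conversely, if $X$ has the stated property, then $\cd_X\cap\cb_n$ is closed under coproducts, extensions and summands. It contains the compact objects that generate $\cb_n$, so it equals $\cb_n$. Hence $X\in\cd_X$.
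\end{proof}

\subsection{The invariant inclusions}

\begin{prop}\label{P:easy}
The inclusions $\ct^b\subseteq\ct^-$, $\ct^b\subseteq\ct^+$, $\ct^-_c\subseteq\ct^-$ and $\ct^c\subseteq\tsb$ are invariant.
\end{prop}

\begin{proof}
The first two cases follow from Corollary~\ref{C:amplitude}, and the last from Lemma~\ref{L:compact}. By the same two results, a $\Sigma$-equivalence $\Phi\colon\ct^-\to{\ct'}^-$ maps $\ct^c$ into ${\ct'}^c$ and $\ct^{\leq-m-a}$ into ${\ct'}^{\leq-m}$. Lemmas~\ref{L:nonexact}(ii) and~\ref{L:P} now give $\Phi(\cp_{m+a})\subseteq\cp'_m$ for every $m$.
\end{proof}

\begin{prop}\label{P:single}
If $\ct$ and $\ct'$ have single generators, then the inclusions of $\ct^-$, $\ct^+$ and $\ct^b$ in $\ct$ are invariant, and so are $\tsb\subseteq\ct^-$, $\tsbb\subseteq\tsb$ and $\ct^{c,b}\subseteq\ct^c$.
\end{prop}

\begin{proof}
Let $\cb$ be $\ct$, $\ct^-$, $\tsb$ or $\ct^c$, and let $\Phi\colon\cb\to\cb'$ be a $\Sigma$-equivalence. In each case $\Phi$ matches $\ct^c$ with ${\ct'}^c$. Choose $a$ such that $\Phi G\in\gen{G'}^{[-a,a]}$ and $\Phi^{-1}G'\in\ct^{\leq a}$.

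If $Y\in\cb\cap\ct^{\geq a+1}$, then $\Hom(\Sigma^iG',\Phi Y)=0$ for all $i\geq0$. Hence $\Phi(\cb\cap\ct^+)\subseteq{\ct'}^+$. This settles $\ct^+\subseteq\ct$, $\tsbb\subseteq\tsb$ and $\ct^{c,b}\subseteq\ct^c$.

Now let $\cb$ be $\ct$ or $\ct^-$, and let $J$ be an interval that is bounded above. Consider the objects of $\ogen G^J$ which $\Phi$ sends into $\ogen{G'}^{J+[-a,a]}$. They include $\Sigma^{-i}G$ for $i\in J$. They are closed under coproducts, summands and extensions, by Lemmas~\ref{L:coprod} and~\ref{L:nonexact}(ii). So they exhaust $\ogen G^J$. This settles $\ct^-\subseteq\ct$ and $\tsb\subseteq\ct^-$, and the case of $\ct^b=\ct^-\cap\ct^+$ follows.
\end{proof}

\section{The subcategories of $\ct^-_c$}\label{S3}

Coproducts in $\ct^-_c$ need not agree with those in $\ct$. We first single out, intrinsically, a class of families for which they do. We then show that this class suffices to detect compactness.

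\subsection{Null families}

\begin{defin}
A family $(Y_\lambda)$ of objects of $\ct^-_c$, indexed by any set, is \emph{null} if for each $n$ all but finitely many $Y_\lambda$ lie in $\ct^{\leq-n}$.
\end{defin}

The object $Q$ below is adapted from the proof of \cite[Lemma~5.2.1]{CNS24}.

\begin{lemma}\label{L:null}
The coproduct in $\ct$ of a null family lies in $\ct^-_c$. A family $(Y_\lambda)$ in $\ct^-_c$ is null if and only if there exists $Q\in\ct^-_c$ such that, for each $k\geq0$, all but finitely many $Y_\lambda$ are summands of $\Sigma^kQ$.
\end{lemma}

\begin{proof}
For each $m$, the coproduct is the sum of finitely many objects of $\ct^-_c$ and an object of $\ct^{\leq-m}$. So it lies in $\cp_m$.

If $Q$ exists then the family is null, because $Q\in\ct^-$. Conversely, given a null family, consider the objects $\Sigma^{-k}Y_\lambda$, indexed by the pairs $(\lambda,k)$ with $k\geq0$ and $Y_\lambda\in\ct^{\leq-2k}$. Such an object lies in $\ct^{\leq-n}$ if $k\geq n$, and also if $k<n$ and $Y_\lambda\in\ct^{\leq-2n}$. This leaves finitely many pairs. The new family is therefore null, and we take $Q$ to be its coproduct.
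\end{proof}

In particular, a $\Sigma$-equivalence $\ct^-_c\to{\ct'}^-_c$ preserves null families and their coproducts.

\subsection{Descriptions of $\ct^b_c$ and $\ct^c$}

\begin{prop}\label{P:Tc}
Let $X\in\ct^-_c$.
\begin{enumerate}[\upshape(i)]
\item $X\in\ct^b_c$ if and only if, for each null family $(Y_\lambda)$, we have $\Hom(Y_\lambda,X)=0$ for all but finitely many $\lambda$.
\item $X\in\ct^c$ if and only if $\Hom(X,-)$ preserves the coproducts of null families.
\end{enumerate}
Consequently $\ct^b_c\subseteq\ct^-_c$ and $\ct^c\subseteq\ct^-_c$ are invariant.
\end{prop}

\begin{proof}
Both conditions are clearly necessary. If $X\notin\ct^+$, then for each $n$ there is a nonzero map $\Sigma^{i_n}G_n\to X$ with $G_n\in\cg$ and $i_n\geq n$. The sources form a null family, and this proves (i).

Assume now that $X$ satisfies the condition in (ii), and put $\cd=\cd_X$. By Construction~\ref{Con:D}, the coproduct of a null family of objects of $\cd$ lies in $\cd$, and it suffices to prove that $X\in\cd$.

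\smallskip\noindent\emph{Step 1. Let $Y_0\to Y_1\to\cdots$ be a sequence whose terms form a null family. If the cones of its maps lie in $\cd$, and $\hoco Y_m\in\cd$, then $Y_0\in\cd$.}

Choose triangles $F_m\to Y_0\to Y_m\to\Sigma F_m$. The octahedral axiom gives $F_m\in\cd$. Connect consecutive triangles by morphisms which are the identity on $Y_0$ and the given maps on the $Y_m$. Applying $\theta$ and passing to the colimit over $m$ yields a map of long exact sequences. It is bijective on the terms coming from the $F_m$. The source and target of $\theta$ both preserve the coproducts $\coprod_m\Sigma^iY_m$, so both take $\Sigma^i\hoco Y_m$ to the corresponding colimit. Hence the map is also bijective on the terms coming from the $Y_m$. By the five lemma, $Y_0\in\cd$.

\smallskip\noindent\emph{Step 2. The subcategory $\cn=\bigcap_n\ct^{\leq-n}$ is contained in $\cd$.}

Note that $\cn$ is a localizing subcategory of $\ct$ contained in $\ct^-_c$, and that every family in $\cn$ is null. Let $Y\in\cn$, and let $c\to Y$ be a map from a compact object. Repeated use of Reminder~\ref{R}(ii) gives a sequence $c\to c_1\to c_2\to\cdots$ mapping compatibly to $Y$, with $c_m\in\ct^c\cap\ct^{\leq-m}$. The given map factors through $C=\hoco c_m$. All the cohomology of $C$ vanishes, so $C\in\cn$. Also $C\in\cd$, because it is the cone of an endomorphism of the null coproduct $\coprod c_m$.

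Take the coproduct of these objects $C$ over a set of representatives of the maps $c\to Y$. We get a map $P\to Y$, with $P\in\cn\cap\cd$, through which every map from a compact object factors. Its cone $Y_1$ lies in $\cn$, and $Y\to Y_1$ is a phantom map: it is killed by $\Hom(c,-)$ for every compact $c$. Iterating, as in the phantom towers of \cite{Chr}, we obtain a sequence $Y\to Y_1\to Y_2\to\cdots$ of phantom maps in $\cn$ with cones in $\cd$. Its homotopy colimit is zero because $\ct$ is compactly generated. Step~1 gives $Y\in\cd$.

\smallskip\noindent\emph{Step 3. We have $X\in\cd$.}

Since $\ct^-_c$ is thick, its definition provides a sequence $X=D_0\to D_1\to\cdots$ of maps with compact cones, such that $D_m\in\ct^-_c\cap\ct^{\leq-m}$ for $m>0$. The homotopy colimit has no cohomology, so it lies in $\cn\subseteq\cd$. Step~1 completes the proof.
\end{proof}

\section{The subcategories of $\ct^b$}\label{S4}

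We follow \cite[Sections~7 and~8]{CNS24} in detecting $\ct^b_c$ by filtered colimits. There, compact objects are shown to commute with such colimits by truncating a bar resolution, which requires pre-approximability. We argue instead by induction on the top degree of the compact object.

\subsection{Filtered diagrams}

\begin{lemma}\label{L:filtered}
Let $(X_i)$ be a small filtered diagram in $\ct^{\geq a}$, with compatible maps $f_i\colon X_i\to X$ to an object $X\in\ct^{\geq a}$. Suppose that $\colim\ch^n(X_i)\to\ch^n(X)$ is an isomorphism for every $n$. Then each map $c\to X$ with $c\in\ct^-_c$ factors through some $f_i$.
\end{lemma}

\begin{proof}
Choose a map $E\to c$ with $E$ compact and with cone in $\ct^{\leq a-2}$. It identifies the functors $\Hom(c,-)$ and $\Hom(E,-)$ on $\ct^{\geq a}$. We may therefore assume that $c$ is compact.

Choose triangles $X_i\xrightarrow{f_i}X\xrightarrow{g_i}Y_i\to\Sigma X_i$. The $Y_i$ need not form a diagram, so we proceed as follows. Call $t\colon Y_i\to Y_j$ a \emph{transition} if $(x,1_X,t)$ is a morphism of triangles for some structure map $x\colon X_i\to X_j$. Every structure map gives rise to a transition, transitions are closed under composition, and they satisfy $tg_i=g_j$.

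\smallskip\noindent\emph{Claim 1. A map $P\to\ch^n(Y_i)$ with $P$ finitely presented is killed by some transition.}

Put $Q_i=\operatorname{coker}\ch^n(f_i)$. There are exact sequences
\[
0\to Q_i\to\ch^n(Y_i)\to\ch^{n+1}(X_i)\to\ch^{n+1}(X).
\]
The composite $P\to\ch^{n+1}(X_i)$ vanishes in the colimit $\ch^{n+1}(X)$, and hence in some $\ch^{n+1}(X_j)$. So after one transition our map lands in $Q_j$. The $Q_j$ do form a filtered diagram, its colimit is zero, and the transitions restrict to its structure maps. A second transition therefore kills the map.

\smallskip\noindent\emph{Claim 2. A map $d\to Y_i$ with $d\in\ct^c\cap\ct^{\leq n}$ is killed by some transition.}

All the $Y_i$ lie in $\ct^{\geq a-1}$, so this is clear for $n\leq a-2$. We induct on $n$. By Reminder~\ref{R}(iii) and Claim~1, after a transition we have a map $d\to Y_j$ that vanishes on $\ch^n$. Since $d\in\ct^{\leq n}$, this map factors through $Y_j^{\leq n-1}$. It therefore factors through some $d'\in\ct^c\cap\ct^{\leq n-1}$, and the inductive hypothesis applies to $d'\to Y_j$.

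\smallskip
Apply Claim~2 to $c\to X\to Y_i$, for any $i$. We find that $c\to X\to Y_j$ vanishes for some $j$, so $c\to X$ factors through $f_j$.
\end{proof}

\subsection{A description of $\ct^b_c$}

\begin{defin}
A functor $K$ from $\ct^b$ to a Grothendieck category is \emph{admissible} if it is homological, it preserves the coproducts that exist in $\ct^b$, and for each $Y\in\ct^b$ we have $K(\Sigma^nY)=0$ for $|n|\gg0$.

A \emph{presentation} of $X\in\ct^b$ is a small filtered diagram $(X_i)$ in $\ct^b$, with compatible maps $X_i\to X$, such that the $X_i$ have a coproduct in $\ct^b$ and $\colim K(X_i)\to K(X)$ is an isomorphism for every admissible $K$.
\end{defin}

By Lemma~\ref{L:nonexact}(i), both notions are preserved by $\Sigma$-equivalences.

\begin{lemma}\label{L:extend}
Every admissible functor $K$ extends to a homological functor on $\ct$ that preserves coproducts.
\end{lemma}

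\begin{proof}
There is an $r>0$ such that $K(\Sigma^nM)=0$ for all $M$ in the heart and all $|n|\geq r$. Otherwise a coproduct of counterexamples, one for each $r$, would violate admissibility. Hence $K$ vanishes on the bounded objects of $\ct^{\leq-r}$ and of $\ct^{\geq r}$. Let $\tau_s$ denote truncation to the degrees $[-s,s]$. Then $K\tau_r$ is defined on $\ct$, preserves coproducts, and is isomorphic to $K$ on $\ct^b$.

To see that it is homological, take a triangle on a morphism $f$ and put $s=r+1$. Complete $f^{\leq s}$ and $\tau_sf$ to triangles, and choose morphisms from the triangle on $f^{\leq s}$ to the other two, extending the natural maps. By the five lemma, all components of these morphisms induce isomorphisms on $\ch^i$ for $|i|\leq r$. So $K\tau_r$ inverts them. The triangle on $\tau_sf$ lies in $\ct^b$, where $K\tau_r$ is homological.
\end{proof}

\begin{prop}\label{P:Tbc}
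An object $X\in\ct^b$ lies in $\ct^b_c$ if and only if, in every presentation of $X$, some $X_i\to X$ is a split epimorphism. Consequently $\ct^b_c\subseteq\ct^b$ is invariant.
\end{prop}

\begin{proof}
Suppose $X\in\ct^b_c$. The terms of a presentation are uniformly bounded by Lemma~\ref{L:coprod}, and the functors $\ch^n$ are admissible. So Lemma~\ref{L:filtered} applies to $1_X$.

For the converse, fix $b$ with $X\in\ct^{\leq b}$, and let $m$ be any integer with $X\in\ct^{\geq-m}$. Let $I$ be a skeleton of the category of maps $c\to X$ with $c\in\ct^c\cap\ct^{\leq b}$. By Reminder~\ref{R}(ii) it is cofinal among all maps from compact objects to $X$. Hence $I$ is filtered and $\colim_Ih_c=h_X$. We assert that the induced maps $c^{\geq-m}\to X$ form a presentation. Their sources are uniformly bounded, so they have a coproduct.

For $d\in\ct^c\cap\ct^{\leq-m-1}$ we have
\[
\colim_I\Hom(d,c^{\leq-m-1})=\colim_I\Hom(d,c)=\Hom(d,X)=0.
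\]
Any map from a compact object to $c^{\leq-m-1}$ factors through such a $d$. So the first colimit vanishes for every compact $d$. The truncation triangles now give $\colim_Ih_{c^{\geq-m}}=h_X$. By Lemma~\ref{L:extend} and Reminder~\ref{R}(iv), it follows that $\colim_IK(c^{\geq-m})=K(X)$ for every admissible $K$. This proves the assertion.

By hypothesis, $X$ is a summand of some $c^{\geq-m}$, and this object lies in $c*\Sigma c^{\leq-m-1}\subseteq\cp_m$. Lemma~\ref{L:P} gives $X\in\cp_m$. As $m$ can be arbitrarily large, $X\in\ct^-_c$.
\end{proof}

Propositions~\ref{P:easy}, \ref{P:single}, \ref{P:Tc} and~\ref{P:Tbc} together prove Theorem~\ref{thm:A}, as well as the first assertion of Theorem~\ref{thm:C}.

\subsection{Descriptions of $\ct^{c,b}$ and $\tsbb$}

The criterion for $\ct^{c,b}$ will be the one of \cite[Lemma~8.2.2]{CNS24}. Left completeness is no longer available to prove it, and we lift idempotents instead. The lemma is stated so that it also serves in Section~\ref{S5}.

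\begin{lemma}\label{L:split}
Assume that $\ct$ is pre-approximable. Let $\cc\subseteq\ct$ be closed under summands, and let $\cs\subseteq\ct^b$ be a triangulated subcategory. Suppose that, for each $E\in\cc$ and all $\ell\gg0$,
\begin{enumerate}[\upshape(i)]
\item $\Hom(E,\ct^{\leq-\ell})=0$, and
\item there is a map $E\to Z$ with $Z\in\cs$ and with fibre in $\ct^{\leq-\ell}$.
\end{enumerate}
If $X\in\cs\cap(\cc*\ct^{\leq-n})$ and $\Hom(X,\cs\cap\ct^{\leq-n})=0$, then $X\in\cc$.
\end{lemma}

\begin{proof}
Choose $f\colon E\to X$ with $E\in\cc$ and with cone in $\ct^{\leq-n}$. Fix $\ell_0\geq n$ such that $X\in\ct^{\geq1-\ell_0}$ and such that (i) and (ii) hold for $E$ and all $\ell\geq\ell_0$.

Let $\ell\geq\ell_0$, and take $\pi\colon E\to Z$ with $Z\in\cs$ and with fibre $F\in\ct^{\leq-\ell}$. As $\Hom(F,X)=0$, we can write $f=g\pi$. The cone of $g$ lies in $\cs$, and it lies in $\cone(f)*\Sigma^2F\subseteq\ct^{\leq-n}$. So $g$ has a section $s$.

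By (i), composition with $\pi$ is a bijection $\Hom(E,E)\to\Hom(E,Z)$. There is thus a unique $e$ with $\pi e=sg\pi$, and uniqueness forces $e^2=e$. Idempotents split in $\ct$, and $\pi$ intertwines the idempotents $e$ and $sg$. Hence $\pi$ has a direct summand $f_\ell\colon E_\ell\to X$, where $E_\ell$ is the image of $e$. The fibre of $f_\ell$ is a summand of $F$, so it lies in $\ct^{\leq-\ell}$.

All the $E_\ell$ are summands of the same object $E$. For $\ell,\ell'\geq\ell_0$ it follows that composition with $f_{\ell'}$ is a bijection $\Hom(E_\ell,E_{\ell'})\to\Hom(E_\ell,X)$. The $E_\ell$ are therefore all isomorphic over $X$. Their common fibre lies in $\bigcap_\ell\ct^{\leq-\ell}=\{0\}$, and so $X\cong E_{\ell_0}\in\cc$.
\end{proof}

\begin{prop}\label{P:fd}
Let $\ct^{\mathrm{fd}}$ consist of those $X\in\ct^b$ such that, for each $Y\in\ct^b$, we have $\Hom(X,\Sigma^nY)=0$ for $n\gg0$.
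\begin{enumerate}[\upshape(i)]
\item If $\ct$ is pre-approximable, then $\ct^{c,b}=\ct^b_c\cap\ct^{\mathrm{fd}}$.
\item If $\ct$ is weakly approximable, then $\tsbb=\ct^{\mathrm{fd}}$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\cc=\ct^c$ in case (i) and $\cc=\tsb$ in case (ii), and put $\cs=\ct^b$. Condition (i) of Lemma~\ref{L:split} holds by pre-approximability, and it gives the inclusions from left to right. Condition (ii) holds by truncation.

If $X\in\ct^{\mathrm{fd}}$, then $\Hom(X,\ct^b\cap\ct^{\leq-n})=0$ for some $n$. Otherwise there would be objects $M_j$ of the heart and integers $n_j\to\infty$ with $\Hom(X,\Sigma^{n_j}M_j)\neq0$, and $Y=\coprod M_j$ would give a contradiction. To apply Lemma~\ref{L:split} it remains to know that $X\in\cc*\ct^{\leq-n}$. In case (i) this holds because $X\in\ct^b_c$. In case (ii) it follows by iterating the approximation axiom.
\end{proof}

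Together with Proposition~\ref{P:Tbc}, this proves the positive assertions of Theorem~\ref{thm:B}(i) and (ii), and completes the proof of Theorem~\ref{thm:C}.

\section{Recovering $\ct^{c,b}$ from $\ct^b_c$ and from $\tsbb$}\label{S5}

In this section $\ct$ and $\ct'$ have single generators. The arrow $\delta$ takes no further work. If $G$ is bounded, then $\tsbb=\tsb$ and $\ct^{c,b}=\ct^c$, so the positive assertion of Theorem~\ref{thm:B}(iv) is contained in Proposition~\ref{P:easy}.

For $\gamma$, fix a $\Sigma$-equivalence $\Phi\colon\ct^b_c\to{\ct'}^b_c$ and an object $X\in\ct^b_c$ such that $\Phi X$ is compact. By symmetry, the two propositions below give the positive assertion of Theorem~\ref{thm:B}(iii). For weakly approximable categories and exact $\Phi$, the coherent case is due to Neeman \cite{N-det}, and the other is \cite[Proposition~9.2.3]{CNS24}. We take from the latter the idea of producing an object of ${}^\perp({\ct'}^b_c)$ as a homotopy colimit.

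\subsection{The coherent case}

\begin{prop}
If $\ct$ and $\ct'$ are coherent and pre-approximable, then $X$ is compact.
\end{prop}

\begin{proof}
Applying coherence to shifts of compact objects shows that $\cc=\ct^c$ and $\cs=\ct^b_c$ satisfy the hypotheses of Lemma~\ref{L:split}. In particular there is a map $G\to H$ with $H\in\ct^b_c$ and with fibre in $\ct^{\leq-1}$. Choose $a$ with $\Phi H\in{\ct'}^{\leq a}$.

Suppose $Y\in\ct^b_c$ and $\Phi Y\in{\ct'}^{\geq a+1}$. Then $\Hom(\Sigma^iH,Y)=0$ for all $i\geq0$. If $Y\in\ct^{\geq-i}$ with $i\geq0$, this group surjects onto $\Hom(\Sigma^iG,Y)$, and so $Y\in\ct^{\geq1-i}$. By descending induction, $Y\in\ct^{\geq1}$.

Now let $W\in\ct^b_c\cap\ct^{\leq0}$. The coherence of $\ct'$, with constant $N$, gives a triangle $U\to\Phi W\to\Phi Y$ with $U\in{\ct'}^{\leq a+1+N}$ and $\Phi Y\in{\ct'}^b_c\cap{\ct'}^{\geq a+1}$. By the previous paragraph the second map is zero, so $\Phi W$ is a summand of $U$. Thus
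\[
\Phi(\ct^b_c\cap\ct^{\leq0})\subseteq{\ct'}^{\leq a+1+N}.
\]
As $\Phi X$ is compact and $\ct'$ is pre-approximable, we get $\Hom(X,\ct^b_c\cap\ct^{\leq-n})=0$ for $n\gg0$. Lemma~\ref{L:split} shows that $X$ is compact.
\end{proof}

\subsection{The case of a bounded generator}

\begin{prop}
If $\ct^c\subseteq\ct^b$ and ${}^\perp({\ct'}^b_c)\cap{\ct'}^-_c=\{0\}$, then $X$ is compact.
\end{prop}

\begin{proof}
After shifting, assume $X\in\ct^{\leq0}$. Starting from $D_0=X$, choose triangles
\[
c_m\to D_m\to D_{m+1}\to\Sigma c_m
\]
with $c_m$ compact and $D_{m+1}\in\ct^{\leq-m-1}$. They lie in $\ct^b_c$, and $c_m\in\ct^c\cap\ct^{\leq-m}=\gen G^{(-\infty,-m]}$. Choose $a$ with $\Phi G\in{\ct'}^{\leq a}$. By Lemma~\ref{L:nonexact}(ii) we have $\Phi c_m\in{\ct'}^{\leq a-m}$. By Lemma~\ref{L:nonexact}(i), the map $\Phi D_m\to\Phi D_{m+1}$ is then an isomorphism on $\ch^i$ for $i>a-m$.

Form $D'=\hoco\Phi D_m$ in $\ct'$. The cone $C_m$ of $\Phi D_m\to D'$ lies in ${\ct'}^{\leq a-m}$, and therefore $D'\in{\ct'}^-_c$. For any $Y\in\ct^b_c$ and $m\gg0$ we have
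\[
\Hom(C_m,\Phi Y)=0\qquad\text{and}\qquad\Hom(\Phi D_m,\Phi Y)=\Hom(D_m,Y)=0.
\]
So $D'\in{}^\perp({\ct'}^b_c)$, and $D'=0$ by hypothesis. Since $\Phi X$ is compact, the map $\Phi X\to\Phi D_m$ vanishes for some $m$. Hence so does $X\to D_m$, and $X$ is a summand of its fibre, which is compact.
\end{proof}

\section{Examples}\label{S6}

It remains to prove the negative assertions of Theorem~\ref{thm:B}. We fix a field $k$. Graded rings are viewed as dg rings with zero differential. If $A$ is concentrated in degrees $\leq0$, then $A$ generates the standard $t$-structure on $\D(A)$. Covering $H^0$ by a free module shows that $\D(A)$ is weakly approximable.

\subsection{Pre-approximability is needed for $\alpha$ and $\gamma$}

\begin{example}\label{E:Kinj}
Let $\Lambda=k[\varepsilon]/(\varepsilon^2)$, let $\ct=\mathbf K(\mathrm{Inj}\,\Lambda)$ and let $\ct'=\D(\Lambda)$. We use the following results from \cite[Section~2 and Appendix~B]{Kr05}. The category $\ct$ is compactly generated, and injective resolutions identify $\D^b(\mathrm{mod}\,\Lambda)$ with $\ct^c$. So the injective resolution $G$ of $k$ is a compact generator. It satisfies $\Hom(G,\Sigma^nY)=H^n\Hom_\Lambda(k,Y)$. Finally, each $Y\in\ct$ is isomorphic to a minimal complex, and for such a complex $\Hom_\Lambda(k,Y)$ has zero differential.

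It follows that $\ct^{\geq0}$ consists, up to isomorphism, of the complexes concentrated in degrees $\geq0$. The natural functor is therefore a $t$-exact equivalence $\ct^+\to{\ct'}^+$. It restricts to $\ct^b\cong{\ct'}^b$, and by Theorem~\ref{thm:A} to $\ct^b_c\cong{\ct'}^b_c=\D^b(\mathrm{mod}\,\Lambda)$. It takes $G\in\ct^{c,b}$ to $k$, which is not compact in $\ct'$. Thus neither $\alpha$ nor $\gamma$ is invariant.

In both categories the compact objects are bounded. Both are also coherent: a truncation $Y^{\geq0}$ of an object $Y\in\ct^-_c$ agrees with that of a compact object, so it lies in $\D^b(\mathrm{mod}\,\Lambda)$, and likewise in $\ct'$. Hence one can omit neither pre-approximability from (a), nor the orthogonality condition from (b).
\end{example}

\subsection{Two triangular matrix algebras}

Let $C$ be a graded $k$-algebra and $M$ a graded $C$-module, both in degrees $\leq0$, and put
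\[
A(C,M)=\begin{pmatrix}C&M\\0&k\end{pmatrix}.
\]
A dg module over this algebra is a pair $Y=(Y_1,Y_2)$, consisting of a dg $C$-module and a complex of vector spaces, together with a map $M\otimes_kY_2\to Y_1$. The free module is $(C,0)\oplus P$, where $P=(M,k)$. With $S=(0,k)$ we have a triangle
\begin{equation}\label{eq:S}
(M,0)\longrightarrow P\longrightarrow S\longrightarrow\Sigma(M,0).
\end{equation}
Writing $(-)^*$ for the $k$-dual, the evident adjunctions give
\[
\RHom((W,0),Y)=\RHom_C(W,Y_1),\qquad\RHom(P,Y)=Y_2,\qquad\RHom(Y,S)=Y_2^*.
\]
In both examples $e_1,e_2,\dots$ have degree $0$. The first shows that $\beta$ needs more than pre-approximability.

\begin{example}\label{E:sb}
Give $t$ degree $-2$, and put
\[
C=k[t,e_1,e_2,\dots]/(e_ie_j-\delta_{ij}e_j,\ t^je_j),\qquad M=\bigoplus_{j\geq1}Ce_j.
\]
Thus $Ce_j\cong k[t]/(t^j)$ is a summand of $C$. Let $\ct'=\D(A(C,M))$. Let $\ct\subseteq\ct'$ be the localizing subcategory of those $Y$ for which $t$ acts locally nilpotently on $H^*(Y_1)$. It contains ${\ct'}^+$. It also contains the compact object
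\[
G=\big(\cone(t\colon\Sigma^2C\to C),0\big)\oplus P\ \in\ {\ct'}^{\leq0}.
\]

Suppose $Y\in\ct$ and $\Hom(\Sigma^{-i}G,Y)=0$ for all $i\leq n$. Then for these $i$ we have $H^i(Y_2)=0$, and $t$ is injective on $H^i(Y_1)$. As $t$ lowers degrees and is locally nilpotent, $H^i(Y_1)=0$ for $i\leq n$. This shows that $G$ is a compact generator of $\ct$, and that $\ct^{\geq n+1}={\ct'}^{\geq n+1}$. Hence $\ct^+={\ct'}^+$ with the same $t$-structure, and $\ct^b={\ct'}^b$. The category $\ct$ is pre-approximable because $G$ is compact in $\ct'$.

The triangle \eqref{eq:S} shows that $S\in{\ct'}^{\mathrm{sb},b}$. To see that $S\notin\tsb$, consider the exact, coproduct preserving functors
\[
L_j\colon\ct\longrightarrow\D(k),\qquad L_j(Y)=e_j\cone(M\otimes_kY_2\to Y_1).
\]
We have $L_j(P)=0$, so $L_j(G)$ is the cone of $t$ on $k[t]/(t^j)$. Its cohomology lies in the two degrees $0$ and $-2j-1$. Therefore $H^{-j}L_j$ vanishes on $\ogen G^{[-n,n]}$ whenever $j>n$. On the other hand $L_j(S)=\Sigma\,k[t]/(t^j)$, which has nonzero cohomology in degree $-j$ for every odd $j$. So $S\notin\tsb$, and the identity functor $\ct^b\to{\ct'}^b$ does not respect $\beta$.
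\end{example}

\begin{remark}
By Proposition~\ref{P:fd}(ii), the category $\ct$ just constructed is not weakly approximable. So the first axiom of weak approximability does not imply the second. This question is raised in \cite[Section~3]{CNS-survey}.
\end{remark}

The second example shows that the orthogonality condition alone does not make $\gamma$ invariant, even for weakly approximable categories.

\begin{example}\label{E:star}
Give $x_1,x_2,\dots$ degree $-2$, and put
\[
C=k[x_1,x_2,\dots,e_1,e_2,\dots]/(e_ie_j-\delta_{ij}e_j,\ x_ie_j).
\]
Then $Ce_j=ke_j$. The quotient $\overline C=C/(e_1,e_2,\dots)=k[x_1,x_2,\dots]$ is a filtered colimit of summands of $C$.

We first check that each $W\in\D(C)^b_c$ is a finite sum of shifts of the $Ce_j$. The object $\overline W=\overline C\otimes_CW$ lies in $\D(\overline C)^b_c$. Suppose $H^d(\overline W)\neq0$, and choose $r>0$ with $H^{d-2r}(\overline W)=0$. There is a compact $\overline C$-module $E$ with the same cohomology as $\overline W$ in degrees $\geq d-2r$. But $E$ is a summand of a module induced from a polynomial ring in finitely many of the variables. Hence some $x_i$ acts injectively on $H^*(E)$, which is a contradiction. So $\overline W=0$, and $W\cong\bigoplus_je_jW$ is a coproduct of shifts of the $Ce_j$. Some map from a compact object to $W$ is surjective on all cohomology, and so this coproduct is finite.

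Now let $M$ be either $C$ or $\bigoplus_{j\geq1}\Sigma^jCe_j$, and put $\ct_M=\D(A(C,M))$. In both cases $M\in\D(C)^-_c$. The functors $Y\mapsto Y_1$, $Y\mapsto Y_2$ and $W\mapsto(W,0)$ are $t$-exact and send compact objects into the subcategories $(-)^-_c$, so they respect these subcategories. By \eqref{eq:S} and the previous paragraph, $(\ct_M)^b_c$ is the thick subcategory generated by $S$ and the objects $S_j=(Ce_j,0)$.

Each of these generators has derived endomorphism ring $k$. The only other nonzero derived Homs among them are
\[
\RHom(S,S_j)=\Sigma^{-1}(e_jM)^*,
\]
which are one-dimensional for both choices of $M$. After shifting each $S_j$ suitably, all the Homs lie in degree $0$, and they form the path category of a star with countably many arms. By derived Morita theory \cite{Kel}, $(\ct_M)^b_c$ is the category of perfect complexes over this path category. The two choices of $M$ therefore give categories $(\ct_M)^b_c$ related by a triangulated equivalence that takes $S$ to $S$. But by \eqref{eq:S} the object $S$ is compact for the first choice and not for the second.

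Finally, both categories satisfy the orthogonality condition. Let $Y\in(\ct_M)^-_c$ be left orthogonal to $(\ct_M)^b_c$. Testing against shifts of $S$ gives $Y_2=0$, and testing against shifts of $S_j$ then gives $e_jY_1=0$. If $Y_1\neq0$, its top cohomology is a nonzero finitely presented $C^0$-module killed by all the $e_j$. Now $C^0$ is the ring of eventually constant sequences in $k$. It is von Neumann regular, so this module is projective. This is impossible, since no nonzero element of $C^0$ is killed by all the $e_j$.

Hence one can omit neither coherence from (a), nor the boundedness of compact objects from (b).
\end{example}

\subsection{The arrow $\delta$ and the remaining hypotheses}

\begin{example}\label{E:delta}
Let $p$ be a prime, let $V=\bigoplus_{j\geq1}\Sigma^j\zz/p$, and let $A=\zz\oplus V$ with $V^2=0$. Put $\ct=\D(A)$ and $\ct'=\D(\zz[1/p])$. Both are weakly approximable. Both are coherent, since in each case $(-)^-_c$ consists of the bounded above objects whose cohomology groups are finitely generated over the degree zero ring.

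As $A[1/p]=\zz[1/p]$, we may identify $\ct'$ with the full subcategory of $\ct$ on which $p$ is invertible. The object $\zz[1/p]$ is a homotopy colimit of a sequence of copies of $A$, so ${\ct'}^b={\ct'}^{\mathrm{sb}}\subseteq\tsbb$. Conversely let $X\in\tsbb$. Then $Y=\zz\otimes^{\mathbf L}_AX$ is bounded, and there is a triangle
\[
V\otimes^{\mathbf L}_\zz Y\longrightarrow X\longrightarrow Y.
\]
The first term is $\bigoplus_j\Sigma^j(\zz/p\otimes^{\mathbf L}_\zz Y)$, which can only be bounded if it is zero. So $p$ is invertible on $Y$, and hence on $X$. We conclude that $\tsbb={\ct'}^{\mathrm{sb},b}$. The object $\zz[1/p]$ is compact in $\ct'$ but not in $\ct$, and so $\delta$ is not invariant.
\end{example}

This completes the proof of Theorem~\ref{thm:B}.

\begin{remark}
The category $\D(k)$ of graded vector spaces explains the two remaining hypotheses. Reversing the grading is an equivalence of categories that exchanges $\ct^-$ and $\ct^+$, so Theorem~\ref{thm:A} needs some compatibility with the shift. Replacing the generator $k$ by the set of all its shifts makes $\ct^-=\ct$ and $\ct^+=\{0\}$, so the arrows into $\ct$ and $\ct^c$ cannot be added to Theorem~\ref{thm:C}.
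\end{remark}

\end{document}
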